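\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{\bf\Large Pairs of positive periodic solutions of super-sublinear ODEs with indefinite weight: a short proof by Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Boscaggin, Feltrin and Zanolin proved by coincidence degree that
\begin{equation*}
u''+cu'+\lambda a(t)g(u)=0
\end{equation*}
has two positive periodic solutions for large $\lambda$, if the weight has negative mean and a positive hump, and $g$ is regularly oscillating, superlinear at zero and sublinear at infinity. We give a short proof of this theorem whose only topological tool is Schauder's fixed point theorem. A variant shows that the hump can be replaced by any set of positive measure on which $a>0$.
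\blfootnote{\textit{2020 Mathematics Subject Classification:} 34B18, 34C25, 47H10.}
\blfootnote{\textit{Keywords:} positive periodic solutions, indefinite weight, multiplicity, Schauder's theorem.}
\end{abstract}

\section{Introduction}\label{section-1}

We consider the equation
\begin{equation}\label{eq-main}
u''+cu'+\lambda a(t)g(u)=0,
\end{equation}
where $c\in\mathbb{R}$, $\lambda>0$, and $a$ belongs to the space $L^{1}_{T}$ of locally integrable $T$-periodic functions. Solutions are meant in the Carath\'eodory sense, and are called \textit{positive} if $u(t)>0$ for every $t$. The function $g\colon\mathbb{R}^{+}\to\mathbb{R}^{+}$, where $\mathbb{R}^{+}:=\mathopen{[}0,+\infty\mathclose{[}$, is continuous. The basic hypotheses are
\[
g(0)=0,\qquad g(s)>0\quad\text{for } s>0,
\leqno{(g_{*})}
\]
\[
\lim_{s\to0^{+}}\frac{g(s)}{s}=0,\qquad \lim_{s\to+\infty}\frac{g(s)}{s}=0,
\leqno{(g_{0}),\,(g_{\infty})}
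\]
\[
\int_{0}^{T}a(t)\,dt<0.
\leqno{(a_{*})}
\]
The function $g$ is called \textit{regularly oscillating} at zero (respectively, at infinity) if $g(\omega s)/g(s)\to1$ in the joint limit $\omega\to1$, $s\to0^{+}$ (respectively, $\omega\to1$, $s\to+\infty$).

For Dirichlet problems, pairs of positive solutions at large values of $\lambda$ are a classical subject (see Rabinowitz \cite{Ra}). The periodic problem is resonant, because $u''+cu'$ vanishes on constants. Boscaggin and Zanolin \cite{BoZa} treated it for $c=0$ by minimization and a mountain pass argument, under power-type conditions on $g$. For $c\neq0$ this variational structure is lost. The general case was settled by Boscaggin, Feltrin and Zanolin in \cite[Theorem~1.1]{BFZ16}, which is the result we reprove.

\begin{theorem}\label{th-1.1}
Assume $(g_{*})$, $(g_{0})$, $(g_{\infty})$ and $(a_{*})$, and let $g$ be regularly oscillating at zero and at infinity. Let $I\subseteq[0,T]$ be an interval with $a\geq0$ a.e.\ on $I$ and $\int_{I}a(t)\,dt>0$. Then there is $\lambda^{*}>0$, depending only on $c$, $g$ and $a|_{I}$, such that \eqref{eq-main} has at least two positive $T$-periodic solutions whenever $\lambda>\lambda^{*}$.
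\end{theorem}

The proof in \cite{BFZ16} uses Mawhin's coincidence degree, extended to unbounded open sets. The degree is computed on three sets by means of two different homotopies, and the solutions are found by additivity and excision. We know of no proof of the full statement that follows another route. Degree computations also underlie the later work on weights with several humps \cite{BFZ18} and on the Minkowski curvature operator \cite{BoFe}.

Here we replace the right-hand side of \eqref{eq-main} by an unknown constant $\kappa$ and take $\max u$ as a parameter. Schauder's theorem shows that the solutions of the relaxed equation have an intermediate value property. We apply this property to the two functionals
\begin{equation*}
\min\Bigl\{1-\max_{I}u,\,-\kappa\Bigr\}\qquad\text{and}\qquad\max\Bigl\{1-\max_{I}u,\,\kappa\Bigr\},
\end{equation*}
and each of them yields one solution. No degree or homotopy is used, and fewer estimates are needed. The a priori bound and the nonexistence statement for the forced equation (conditions $(B_{d,\mathcal{I}})$ and $(C_{d,\mathcal{I}})$ in \cite{BFZ16}) disappear. So does the separate lower bound for large solutions, since one inequality handles small and large solutions together.

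Several ingredients come from earlier work. The relaxed equation is the auxiliary equation of the Lyapunov--Schmidt method. Looking for a change of sign along its solutions is a classical technique; see Amann, Ambrosetti and Mancini \cite{AAM}, and Amster \cite{Am}, who also explains how the underlying continuation principle follows from Schauder's theorem. The use of Schauder's theorem at resonance, with a correction of the constant component, goes back at least to Lazer \cite{La}. The retraction in Lemma~\ref{lem-ivp} is the usual device for deducing theorems of Poincar\'e--Miranda type from Brouwer's theorem (cf.~\cite{Ma}). From \cite{BFZ16} we take the separation of the solutions by $\max_{I}u$, the concavity estimate on $I$, and the division by $g(\max u)$. Our contribution is the reduction of the theorem, through the parameter $\max u$ and the two functionals above, to two sign conditions on $\kappa$.

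The same reduction gives a stronger existence statement.

\begin{theorem}\label{th-1.2}
In Theorem~\ref{th-1.1}, replace the hypothesis on $I$ by the condition that $a>0$ on a set of positive measure. Then the conclusion still holds, with $\lambda^{*}$ depending on $c$, $g$ and $a$.
\end{theorem}

Under $(a_{*})$ this condition is also necessary, as one sees by integrating \eqref{eq-main} over a period.

\medskip

Section~\ref{section-2} reduces Theorem~\ref{th-1.1} to the two sign conditions, and Section~\ref{section-3} completes the proof by checking them. The other sections are complements. Section~\ref{section-4} treats two-parameter weights, smooth nonlinearities and Theorem~\ref{th-1.2}, and Section~\ref{section-5} treats the Neumann problem.

\section{The fixed point setting}\label{section-2}

We use Schauder's theorem in the following form \cite[Corollary~11.2]{GT}: \textit{a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.}

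Let $X$ be the space of continuous $T$-periodic functions with the norm $\|\cdot\|_{\infty}$. For $h\in L^{1}_{T}$, write $\|h\|_{1}:=\int_{0}^{T}|h|$ and $\overline{h}:=\frac{1}{T}\int_{0}^{T}h$. The equation
\begin{equation}\label{eq-lin}
w''+cw'+h=\overline{h}
\end{equation}
has exactly one solution with $w(0)=w(T)=0$, because the solutions of the homogeneous equation are monotone. Integration gives $w'(0)=w'(T)$, so this solution is $T$-periodic; we call it $Kh$. For any $T$-periodic solution $w$ of \eqref{eq-lin}, integrating $(e^{ct}w')'=e^{ct}(\overline{h}-h)$ from a zero of $w'$ gives
\begin{equation}\label{eq-est}
\|w'\|_{\infty}\leq C\|h\|_{1},\qquad C:=2e^{|c|T}.
\end{equation}
In particular, the linear map $K\colon L^{1}_{T}\to X$ is continuous.

Set $g(s):=0$ for $s<0$. For fixed $\lambda>0$, let $\mathcal{S}$ be the set of $T$-periodic solutions of
\begin{equation}\label{eq-aux}
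u''+cu'+\lambda a(t)g(u)=\kappa(u),\qquad \kappa(u):=\frac{\lambda}{T}\int_{0}^{T}a(t)g(u(t))\,dt.
\end{equation}
The functional $\kappa$ is continuous on $X$. We are looking for positive functions $u\in\mathcal{S}$ with $\kappa(u)=0$.

\subsection{Auxiliary lemmas}\label{section-2.1}

\begin{lemma}\label{lem-ivp}
Let $0<r<R$ and let $\psi\colon X\to\mathbb{R}$ be continuous. Suppose that every $u\in\mathcal{S}$ satisfies $\psi(u)>0$ if $\max u=r$, and $\psi(u)<0$ if $\max u=R$. Then $\psi(u)=0$ for some $u\in\mathcal{S}$ with $r<\max u<R$.
\end{lemma}

\begin{proof}
Let $\Pi(s)$ be the point of $[r,R]$ nearest to $s\in\mathbb{R}$. On the closed convex set $\mathcal{D}:=\{u\in X\colon \max u\leq R\}$ define the continuous map
\begin{equation*}
\Phi u:=\Pi\bigl(\max u+\psi(u)\bigr)+w-\max w,\qquad\text{where } w:=K\bigl(\lambda a\,g(u)\bigr).
\end{equation*}
Then $\max\Phi u\in[r,R]$, so $\Phi(\mathcal{D})\subseteq\mathcal{D}$. Since $g$ is bounded on $\mathopen{]}-\infty,R]$, estimate \eqref{eq-est} gives a common Lipschitz constant for the functions $\Phi u$. Hence $\Phi(\mathcal{D})$ is relatively compact by the Ascoli--Arzel\`a theorem, and $\Phi$ has a fixed point $u$.

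As $u-w$ is constant, $u\in\mathcal{S}$. The number $d:=\max u$ satisfies $d=\Pi(d+\psi(u))$. The sign assumptions on $\psi$ exclude $d=r$ and $d=R$. Thus $r<d<R$, and this forces $\psi(u)=0$.
\end{proof}

\begin{lemma}\label{lem-pos}
If $u\in\mathcal{S}$, $\kappa(u)\leq0$ and $\max u>0$, then $u$ is positive.
\end{lemma}

\begin{proof}
By $(g_{0})$ and $(g_{\infty})$, there is $M$ such that $g(s)\leq M\max\{s,0\}$ for all $s$. Suppose that $\min u=u(t_{1})\leq0$, and put $v:=u-u(t_{1})\geq\max\{u,0\}$. Then $v(t_{1})=v'(t_{1})=0$ and $(e^{ct}v')'\leq\lambda Me^{ct}|a|v$. Two integrations give
\begin{equation*}
0\leq v(t)\leq\lambda MTe^{|c|T}\int_{t_{1}}^{t}|a(\xi)|v(\xi)\,d\xi,\qquad t\in[t_{1},t_{1}+T].
\end{equation*}
By Gronwall's inequality $v\equiv0$, which contradicts $\max u>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-1.1}: the general strategy}\label{section-2.2}

We may assume that $I$ is closed. Put $m(u):=\max_{I}u$. In Section~\ref{section-3} we check the following two conditions, the first for $\lambda>\lambda^{*}$ and the second for every $\lambda>0$.
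\begin{itemize}
\item[$(A)$] If $u\in\mathcal{S}$ and $m(u)=1$, then $\kappa(u)>0$.
\item[$(H)$] There are $r\in\mathopen{]}0,1\mathclose{[}$ and $R>2$ such that every $u\in\mathcal{S}$ with $\max u\in\{r,R\}$ satisfies $\kappa(u)<0$ and $\min u\geq\frac{1}{2}\max u$.
\end{itemize}
Granting these, consider the continuous functionals
\begin{equation*}
\psi_{1}:=\min\{1-m,\,-\kappa\},\qquad \psi_{2}:=\max\{1-m,\,\kappa\}.
\end{equation*}
Wherever $\kappa<0$, both have the sign of $1-m$. By $(H)$, they are therefore positive at every $u\in\mathcal{S}$ with $\max u=r$, and negative at every $u\in\mathcal{S}$ with $\max u=R$. Lemma~\ref{lem-ivp} gives $u_{1},u_{2}\in\mathcal{S}$ with $\max u_{i}>r$ and $\psi_{i}(u_{i})=0$.

For both values of $i$, the equality $\psi_{i}(u_{i})=0$ implies $\kappa(u_{i})\leq0$, so $m(u_{i})\neq1$ by $(A)$. It is then the second entry of $\psi_{i}$ that vanishes, and we obtain
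\begin{equation*}
\kappa(u_{1})=\kappa(u_{2})=0,\qquad m(u_{1})<1<m(u_{2}).
\end{equation*}
By Lemma~\ref{lem-pos}, $u_{1}$ and $u_{2}$ are two distinct positive $T$-periodic solutions of \eqref{eq-main}.

\section{Proof of Theorem~\ref{th-1.1}: the two estimates}\label{section-3}

\subsection{Checking condition $(A)$ for $\lambda$ large}\label{section-3.1}

Let $x(t):=\int_{0}^{t}e^{-c\xi}\,d\xi$. Fix a compact interval $J$ in the interior of $I$ with $\int_{J}a>0$. Let $\ell$ be the length of $x(I)$, and let $\varepsilon>0$ be the distance of $x(J)$ from the endpoints of $x(I)$. Define
\begin{equation*}
\eta:=\min_{[\varepsilon/\ell,\,1]}g>0,\qquad \lambda^{*}:=\frac{2}{\varepsilon\eta\int_{J}e^{ct}a(t)\,dt}.
\end{equation*}
These constants depend only on $c$, $g$ and $a|_{I}$.

Suppose that $u\in\mathcal{S}$, $m(u)=1$ and $\kappa(u)\leq0$. Then $u$ is positive by Lemma~\ref{lem-pos}, and
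\begin{equation}\label{eq-super}
(e^{ct}u')'\leq-\lambda e^{ct}a(t)g(u).
\end{equation}
Write $u(t)=U(x(t))$, so that $U'(x(t))=e^{ct}u'(t)$. By \eqref{eq-super}, $U$ is concave on $x(I)$, where it is positive and has maximum $1$. Consequently,
\begin{equation*}
U(y)\geq\varepsilon/\ell\quad\text{and}\quad|U'(y)|\leq1/\varepsilon,\qquad\forall\,y\in x(J).
\end{equation*}
For the first bound, compare $U$ with its chord from a maximum point to an endpoint of $x(I)$, chosen so that $y$ lies between them. The second follows from $0<U(y\pm\varepsilon)\leq1\pm\varepsilon U'(y)$. Integrating \eqref{eq-super} over $J$, we get
\begin{equation*}
\lambda\eta\int_{J}e^{ct}a(t)\,dt\leq\frac{2}{\varepsilon},
\end{equation*}
that is, $\lambda\leq\lambda^{*}$. Hence $(A)$ holds for $\lambda>\lambda^{*}$.

\subsection{Checking condition $(H)$ for $r$ small and $R$ large}\label{section-3.2}

Fix $\lambda>0$ and put $\Gamma(d):=\max_{[0,d]}g$. Then $\Gamma(d)/d\to0$ as $d\to0^{+}$, by $(g_{0})$. The same holds as $d\to+\infty$, because $(g_{\infty})$ gives a bound $g(s)\leq\delta s+C_{\delta}$ on $\mathbb{R}^{+}$ for every $\delta>0$.

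Let $u\in\mathcal{S}$ with $\max u=d>0$. The limits below hold both as $d\to0^{+}$ and as $d\to+\infty$, uniformly with respect to such $u$. By \eqref{eq-est},
\begin{equation}\label{eq-flat}
\Bigl\|\frac{u}{d}-1\Bigr\|_{\infty}\leq\frac{T\|u'\|_{\infty}}{d}\leq\lambda CT\|a\|_{1}\frac{\Gamma(d)}{d}\longrightarrow0.
\end{equation}
Regular oscillation, with $\omega=u(t)/d$, now gives $\|g(u)/g(d)-1\|_{\infty}\to0$. Therefore
\begin{equation*}
\frac{T\kappa(u)}{\lambda g(d)}=\int_{0}^{T}a(t)\frac{g(u(t))}{g(d)}\,dt\longrightarrow\int_{0}^{T}a(t)\,dt<0.
\end{equation*}
So $\min u\geq d/2$ and $\kappa(u)<0$ whenever $d$ is small enough or large enough. This proves $(H)$ and completes the proof of Theorem~\ref{th-1.1}.
\qed

\section{Related results}\label{section-4}

\subsection{Weights with two parameters}\label{section-4.1}

Let $g$ be as in Theorem~\ref{th-1.1}, and let $a\in L^{1}_{T}$ satisfy the hypothesis on $I$. Denote by $a^{\pm}$ its positive and negative parts. The weight $a^{+}-(\mu/\lambda)a^{-}$ coincides with $a$ on $I$, so it has the same threshold $\lambda^{*}$. Hence
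\begin{equation*}
u''+cu'+\bigl(\lambda a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0
\end{equation*}
has two positive $T$-periodic solutions if $\lambda>\lambda^{*}$ and $\mu\|a^{-}\|_{1}>\lambda\|a^{+}\|_{1}$. This is \cite[Corollary~1.1]{BFZ16}.

\subsection{Smooth nonlinearities and nonexistence}\label{section-4.2}

Two further results of \cite[Section~4]{BFZ16} follow from \eqref{eq-est}. Let $u\in\mathcal{S}$ be positive, and suppose that $g$ is of class $\mathcal{C}^{1}$, with $|g'|\leq D$, on the range of $u$. Put $\gamma:=\max_{t}g(u(t))>0$. Then
\begin{equation*}
\|g(u)-\gamma\|_{\infty}\leq DT\|u'\|_{\infty}\leq\lambda DCT\|a\|_{1}\gamma,
\end{equation*}
and so
\begin{equation*}
\frac{T\kappa(u)}{\lambda\gamma}\leq\int_{0}^{T}a(t)\,dt+\lambda DCT\|a\|_{1}^{2}.
\end{equation*}
Under $(a_{*})$, this gives $\kappa(u)<0$ as soon as $\lambda D$ is small.

It follows that, if $g$ is of class $\mathcal{C}^{1}$ with bounded derivative, \eqref{eq-main} has no positive $T$-periodic solution for small $\lambda$. It also follows that regular oscillation at zero, or at infinity, can be replaced in Theorem~\ref{th-1.1} by the condition that $g$ is of class $\mathcal{C}^{1}$ near that end and $g'$ tends to $0$ there. Indeed, \eqref{eq-flat} confines $u$ to $[d/2,d]$, where $D$ can be taken arbitrarily small, so $(H)$ still holds.

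\subsection{Proof of Theorem~\ref{th-1.2}}\label{section-4.3}

The interval $I$ played no role in the proof of $(H)$. Section~\ref{section-2.2} used only $(A)$, $(H)$, the continuity of $m$, and the bounds $\min u\leq m(u)\leq\max u$. It is therefore enough to prove $(A)$, for large $\lambda$, with $m(u):=u(t_{0})$ and a suitable $t_{0}$.

With $x(t)$ as in Section~\ref{section-3.1}, define $b(x(t)):=e^{2ct}a(t)$. Choose a Lebesgue point $x_{0}=x(t_{0})$ of $b$ with $b(x_{0})>0$, and set
\begin{equation*}
\eta_{0}:=\min_{[1/4,\,2]}g,\qquad \rho:=\bigl(\lambda\eta_{0}b(x_{0})\bigr)^{-1/2},\qquad B(y):=\frac{b(x_{0}\pm\rho y)}{\eta_{0}b(x_{0})}.
\end{equation*}
For either sign, $B\to1/\eta_{0}$ in $L^{1}([0,4])$ as $\lambda\to+\infty$. Hence there is $\lambda^{*}$ such that, for $\lambda>\lambda^{*}$ and both signs, $B$ is defined on $[0,4]$ and
\begin{equation}\label{eq-B}
\Gamma(2)\int_{0}^{4}B^{-}<\frac{1}{12},\qquad \eta_{0}\int_{0}^{1}B^{+}>\frac{5}{6}.
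\end{equation}
Here $B^{+}$ and $B^{-}$ are the positive and negative parts of $B$.

Let $\lambda>\lambda^{*}$, and suppose that $u\in\mathcal{S}$, $u(t_{0})=1$ and $\kappa(u)\leq0$. Write $u(t)=U(x(t))$ and $V(y):=U(x_{0}\pm\rho y)$, choosing the sign so that $V'(0)\leq0$. By Lemma~\ref{lem-pos} and \eqref{eq-super}, we have $V>0$ and $V''\leq-Bg(V)$ on $[0,4]$, with $V(0)=1$. As long as $V\leq2$ on $[0,y]$, \eqref{eq-B} gives
\begin{equation}\label{eq-almost}
V'(y)\leq V'(z)+\tfrac{1}{12},\qquad 0\leq z\leq y.
\end{equation}
Taking $z=0$ and integrating, we find $V(y)\leq4/3$. Thus $V$ never reaches $2$, and \eqref{eq-almost} holds for all $y\in[0,4]$. For $z\in[0,1]$ it yields
\begin{equation*}
0<V(z+3)\leq2+3\bigl(V'(z)+\tfrac{1}{12}\bigr).
\end{equation*}
So $V'>-3/4$, and hence $V\geq1/4$, on $[0,1]$. But then \eqref{eq-B} gives
\begin{equation*}
V'(1)\leq-\int_{0}^{1}B\,g(V)<-\frac{5}{6}+\frac{1}{12}=-\frac{3}{4},
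\end{equation*}
a contradiction.
\qed

\section{Neumann boundary conditions}\label{section-5}

For $c=0$, Theorems~\ref{th-1.1} and~\ref{th-1.2} also hold with the boundary conditions $u'(0)=u'(T)=0$. Take $X:=\mathcal{C}([0,T])$, and let $\mathcal{S}$ consist of the Neumann solutions of \eqref{eq-aux}. Let $Kh$ be the solution of \eqref{eq-lin} with $w(0)=w'(0)=0$; it satisfies $w'(T)=0$. In Lemma~\ref{lem-pos}, $u'(t_{1})=0$ even if $t_{1}$ is an endpoint, and Gronwall's inequality is applied on each side of $t_{1}$. In Section~\ref{section-4.3}, choose $t_{0}\in\mathopen{]}0,T\mathclose{[}$. Nothing else changes.

For $c\neq0$, the substitution $u(t)=U(x(t))$ preserves the Neumann conditions and turns \eqref{eq-main} into $U''+\lambda b(x)g(U)=0$. Both theorems then apply, with $(a_{*})$ replaced by $\int_{0}^{T}e^{ct}a(t)\,dt<0$.

\end{document}
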